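\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\str}{\mathcal{O}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\baselineskip=15pt

\title[Supernatural bundles and Fourier--Mukai transforms]{Supernatural bundles and
Fourier--Mukai transforms on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14F08, 14J60, 13D02}

\keywords{Cohomology table, supernatural bundle, Boij--S\"oderberg decomposition,
Fourier--Mukai transform.}


\begin{abstract}
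Erman and Sam conjectured that their Fourier--Mukai transforms lift the first step of the
Boij--S\"oderberg decomposition of any vector bundle on $\proj^n$ to an exact sequence.
We give a counterexample for every $n\ge 2$. It rules out all equivariant kernels
supported on the diagonal. Without assuming equivariance, we show that for suitable
bundles a kernel supported on the diagonal can lift only an arbitrarily small fraction of
the first step. We include explicit examples.
\end{abstract}

\maketitle

\section{Introduction}\label{se1}

Supernatural vector bundles first appeared in the proof, by Eisenbud and Schreyer
\cite{EiS}, of the conjectures of Boij and S\"oderberg \cite{BS} on graded Betti numbers.
Numerically, they are the pieces out of which every vector bundle on a projective space
is built.

Let $E$ be a coherent sheaf on the complex projective space $\proj^n$. Its
{\it cohomology table} is the array
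$$\gamma(E)\,:=\,\big(h^i(\proj^n,\,E(t))\big)_{i,t}\,.$$
We say that $E$ has {\it natural cohomology} if each twist $E(t)$ has at most one nonzero
cohomology group. A vector bundle with natural cohomology is {\it supernatural} if its
Hilbert polynomial has $n$ distinct integer roots $z_1>\cdots>z_n$. For every such
{\it root sequence} $z$ there is an irreducible homogeneous supernatural bundle $F_z$
\cite[Theorem 6.2]{EiS}. Root sequences are ordered termwise. By \cite[Theorem 0.5]{EiS},
the table of any vector bundle $E$ has a unique expression
\begin{equation}\label{bs}
\gamma(E)\,=\,c_1\gamma(F_{z^1})+\cdots+c_s\gamma(F_{z^s}),\qquad
z^1>\cdots>z^s,\quad c_i\in\mathbb{Q}_{>0}\,.
\end{equation}
This is the {\it Boij--S\"oderberg decomposition} of $E$, and $c_1\gamma(F_{z^1})$ is its
{\it first step}. (For the opposite convention, see Remark \ref{opposite}.)

A basic question in the subject is whether \eqref{bs} comes from an exact sequence or a
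filtration of bundles. For Betti tables, Eisenbud, Erman and Schreyer \cite{EES} obtained
such filtrations when the degree sequences are far apart. A comparison of \eqref{bs} with
Harder--Narasimhan polygons can be found in \cite{AC}. In general the $c_i$ are not
integers, so $E$ must first be replaced by some kind of multiple.

Erman and Sam \cite{ES1} found a way to do this. To every set $W$ of $n+1$ line bundles they
attach a ${\rm GL}_{n+1}$-equivariant sheaf on $\proj^n\times\proj^n$ which is supported
set-theoretically on the diagonal. It defines two Fourier--Mukai transforms $\Phi_1^W$ and
$\Phi_2^W$, and both act on the Grothendieck group as multiplication by a positive integer.
For suitable $W$, the transform $\Phi_2^W$ turns any supernatural bundle with root sequence
$z$ into a direct sum of copies of $F_z$. More generally, it lifts \eqref{bs} to a
filtration whenever the sequences $z^i$ together involve at most $n+1$ integers.

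On this evidence they made the following conjecture \cite[Conjecture 2.2]{ES2}. For every
vector bundle $E$ on $\proj^n$, there should be a Fourier--Mukai transform $\Phi$, an
integer $r>0$ and an exact sequence of sheaves
\begin{equation}\label{seq}
0\,\longrightarrow\,F_{z^1}^{\oplus r}\,\longrightarrow\,\Phi(E)\,\longrightarrow\,E'
\,\longrightarrow\,0
\end{equation}
such that, for some $N>0$,\footnote{The second equality is printed in \cite{ES2} with $E$
in place of $\Phi(E)$. That reading forces $N=1$, so it is a special case of
\eqref{tab}.}
\begin{equation}\label{tab}
\gamma(\Phi(E))\,=\,N\gamma(E)\qquad\text{and}\qquad
\gamma(\Phi(E))\,=\,r\gamma(F_{z^1})+\gamma(E')\,.
\end{equation}
The whole first step is lifted when $r=Nc_1$.

If no condition is put on $\Phi$, there is a trivial solution which remembers only the rank
of its argument (Remark \ref{trivial}). Erman and Sam explain that the content of their
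conjecture is that the transforms of \cite{ES1} suffice. Our aim is to show that they do
not, and that a much larger class of transforms still cannot lift the first step.

In Section \ref{se2}, we find a bundle $B$ whose presence as a summand of $E$ determines
the effect of $\Phi$ on cohomology in two consecutive twists. Section \ref{se3} contains
the two main results, both valid for every $n\ge 2$. Theorem \ref{thm1} gives a bundle for
which \eqref{seq} and \eqref{tab} force $r=0$, whenever $\Phi$ has an equivariant kernel
supported on the diagonal. This covers the transforms of \cite{ES1} and all their
compositions (Corollary \ref{cor1}). Theorem \ref{thm2} needs no equivariance, and it lets
the kernel depend on $E$. It gives bundles for which $r/(Nc_1)$ is forced to be as small as
we like. The proof bounds $r$ by the multiplicities of a hypersurface at finitely many
points and then applies B\'ezout's theorem. Examples, and the cases that our results leave
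open, are discussed in Section \ref{se4}.

\section{Transforms that scale a cohomology table}\label{se2}

Throughout, $n\ge 2$ and $V:=H^0(\proj^n,\str(1))$. The cotangent bundle of $\proj^n$ is
denoted by $\Omega$. Tensor products of complexes are derived, and $H^i$ of a complex means
hypercohomology.

\subsection{Scaling transforms}

Let $p_1,p_2$ be the projections of $\proj^n\times\proj^n$. A kernel
$\mathcal U\in D^b(\proj^n\times\proj^n)$ defines a Fourier--Mukai transform $\Phi$ and its
transpose $\Psi$:
$$\Phi(E)\,:=\,Rp_{2*}(\mathcal U\otimes p_1^*E),\qquad
\Psi(G)\,:=\,Rp_{1*}(\mathcal U\otimes p_2^*G)\,.$$
The projection formula gives isomorphisms
\begin{equation}\label{adj}
H^i(\Phi(E)\otimes G)\,=\,H^i(E\otimes\Psi(G))\,,
\end{equation}
functorial in $E$ and $G$.

We call $\Phi$ a {\it scaling transform} of degree $N>0$ if
\begin{itemize}
\item it acts on $K_0(\proj^n)$ as multiplication by $N$, and
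\item $\Phi(\str_x)$ has finite support for at least one point $x\in\proj^n$.
\end{itemize}
If a scaling transform satisfies \eqref{tab}, then Euler characteristics show that the
number $N$ there is its degree. We say that $\Phi$ {\it commutes with automorphisms} if
$\Phi(h^*E)\cong h^*\Phi(E)$ for every vector bundle $E$ and every
$h\in{\rm Aut}(\proj^n)$. This holds when $\mathcal U$ is equivariant for the diagonal
action of ${\rm GL}(V)$.

\begin{lemma}\label{diag}
Assume that $\mathcal U$ is supported set-theoretically on the diagonal, and that
$\gamma(\Phi(E))=N\gamma(E)$ for some nonzero vector bundle $E$ and some $N>0$. Then $\Phi$
is a scaling transform of degree $N$.
\end{lemma}

\begin{proof}
The complex $\Phi(\str_x)$ is supported at $x$. Filtering the cohomology sheaves of
$\mathcal U$ by powers of the ideal of the diagonal, we see that $[\mathcal U]$ is the
direct image, under the diagonal embedding, of a class $\kappa\in K_0(\proj^n)$. So $\Phi$
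acts on $K_0(\proj^n)$ as multiplication by $\kappa$. A class is determined by its Hilbert
polynomial, and hence $\kappa\cdot[E]=N[E]$. Since $E$ has nonzero rank, $[E]$ is invertible
in $K_0(\proj^n)\otimes\mathbb Q$. Therefore $\kappa=N$.
\end{proof}

\subsection{Auxiliary bundles}

By Bott's theorem \cite[Corollary 4.1.9]{We}, the bundle $\Sym^j(\Omega(1))$ is
supernatural with root sequence $(j-1,-2,\ldots,-n)$. Put
$$f\,:=\,(1,-2,\ldots,-n),\qquad F\,:=\,F_f\,=\,\Sym^2(\Omega(1))\,.$$
From the exact sequence
$$0\,\longrightarrow\,F\,\longrightarrow\,\Sym^2V\otimes\str\,\longrightarrow\,
V\otimes\str(1)\,\longrightarrow\,0$$
we get $H^1(F(-1))=V$ and $H^1(F)=\bigwedge^2V$. Multiplication by $\ell\in V$ is the map
\begin{equation}\label{wedge}
H^1(F(-1))\,\longrightarrow\,H^1(F),\qquad v\,\longmapsto\,v\wedge\ell\,.
\end{equation}
For each $\ell\ne0$ its kernel has dimension one. No nonzero $v$ lies in the kernel for
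all $\ell$.

Next define
\begin{equation}\label{defB}
B_j\,:=\,\Sym^j(\Omega(2))\otimes\str(-1),\qquad
B\,:=\,\bigoplus_{j=1}^{2n-1}\big(B_j\oplus B_j(1)\big)\,.
\end{equation}
The bundle $B_j$ is supernatural with root sequence $(0,\,-1-j,\,\ldots,\,1-n-j)$.

\begin{lemma}\label{lines}
Let $G\in D^b(\proj^n)$ satisfy $H^*(G\otimes B_j)=0$ for $1\le j\le 2n-1$. Then $G$ is a
direct sum of shifts of $\str$.
\end{lemma}

\begin{proof}
Let $Y$ be the Grassmannian of lines in $\proj^n$, so $\dim Y=2n-2$. Let $L$ be its
Pl\"ucker line bundle. Let $Z\subset\proj^n\times Y$ be the incidence variety, with
projections $p$ to $\proj^n$ and $q$ to $Y$. The map $p$ is a $\proj^{n-1}$-bundle, and
$Rp_*q^*L^{j}=\Sym^j(\Omega(2))$ for $j\ge0$. Set $K:=Rq_*p^*(G(-1))$. Then
$$H^*(Y,\,K\otimes L^j)\,=\,H^*(G\otimes B_j)\,=\,0\qquad(1\le j\le 2n-1)\,.$$
Choose a finite map $\pi:Y\longrightarrow\proj^{2n-2}$ with $\pi^*\str(1)=L$. By
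Beilinson's theorem \cite{Be}, any $2n-1$ consecutive line bundles generate
$D^b(\proj^{2n-2})$. Hence $\pi_*K=0$, which means that $K=0$.

Let $\mathcal S$ be the bundle of rank $n-1$ on $Y$ whose fiber at a line is the space of
linear forms vanishing on it. Write $Q:=\Omega(1)^*$. On the fiber of $p$ over $x$, the
bundle $q^*\mathcal S^*$ is the tautological quotient of $Q_x$. So
$Rp_*q^*\bigwedge^i\mathcal S^*=\bigwedge^iQ$ for $0\le i\le n-1$, and for these $i$ we get
$$H^*\big(G(-1)\otimes\textstyle\bigwedge^iQ\big)\,=\,
H^*\big(Y,\,K\otimes\bigwedge^i\mathcal S^*\big)\,=\,0\,.$$
The Koszul complex gives a resolution
$$0\longrightarrow\str(-i)\longrightarrow V^*\otimes\str(1-i)\longrightarrow\cdots
\longrightarrow\textstyle\bigwedge^iV^*\otimes\str\longrightarrow\bigwedge^iQ
\longrightarrow0\,.$$
By induction on $i$, it follows that $H^*(G(-1-i))=0$ for $0\le i\le n-1$. Thus $G$ is right
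orthogonal to $\str(1),\ldots,\str(n)$. Since $\str,\str(1),\ldots,\str(n)$ is a full
exceptional collection, $G$ lies in the subcategory generated by $\str$.
\end{proof}

\subsection{Lefschetz bundles}

Consider a vector bundle $A$ given by an exact sequence
\begin{equation}\label{defA}
0\,\longrightarrow\,A\,\longrightarrow\,\str^{\oplus a}\,\longrightarrow\,
\str(1)^{\oplus b}\,\longrightarrow\,0,\qquad b>0\,.
\end{equation}
We call $A$ a {\it Lefschetz bundle} if $H^0(A)=0=H^1(A(1))$, and if multiplication by some
linear form is an injective map $H^1(A(-1))\longrightarrow H^1(A)$. Such bundles exist for
every $n\ge2$; see Example \ref{ex1}. Note that $h^1(A)\ge h^1(A(-1))=b>0$. Define
$$c(A)\,:=\,h^1(A)/h^1(F)\,>\,0\,.$$

For the rest of this section, $A_1,\ldots,A_m$ are Lefschetz bundles, with $m\ge 1$, and
\begin{equation}\label{defE}
E\,:=\,A_1\oplus\cdots\oplus A_m\oplus B\,.
\end{equation}

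\begin{lemma}\label{first}
A Lefschetz bundle has natural cohomology. The first step of the Boij--S\"oderberg
decomposition of $E$ is $\big(\sum_kc(A_k)\big)\gamma(F)$.
\end{lemma}

\begin{proof}
Let $A$ be a Lefschetz bundle. By \eqref{defA}, the module $\bigoplus_tH^1(A(t))$ is
generated in degree $-1$, so it vanishes in degrees $t\ge1$. The same sequence now shows
that $A(t)$ has only $H^0$ for $t\ge1$, only $H^1$ for $t=-1,0$, no cohomology for
$-n\le t\le-2$, and only $H^n$ for $t<-n$.

The Hilbert polynomial of $A$ vanishes at $-2,\ldots,-n$. Its remaining root lies in
$(0,1]$, because $\chi(A)<0\le\chi(A(1))$. So it is a nonnegative combination of the Hilbert
polynomials of $F$ and $\Omega(1)$. These two bundles obey the vanishings just listed for
$A$. Hence
\begin{equation}\label{decA}
\gamma(A)\,=\,c(A)\,\gamma(F)+c'\,\gamma(\Omega(1)),\qquad c'\ge0\,,
\end{equation}
where the first coefficient is read off from $h^1(A)$.

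For root sequences $z$ and $w$, we have $z\le w$ if and only if $H^i(F_z(t))=0$ for all
$i\ge1$ and $t\ge w_i$. Indeed, suppose that $z_j>w_j$. The largest integer $t<z_j$ which is
not a root is $t=z_j-(i-j)-1$ for some $i\ge j$. Then $H^i(F_z(t))\ne0$ and $t\ge w_i$. The
other implication is clear.

Take $w=(0,-2,\ldots,-n)$, the root sequence of $\Omega(1)$. Every summand in \eqref{defB}
has root sequence at most $w$. By the above criterion, the same is true of every term in the
decomposition of $\gamma(B)$. Since $w<f$, adding the expressions \eqref{decA} to this
decomposition gives a sum along a chain. By uniqueness, that sum is the decomposition of
$\gamma(E)$.
\end{proof}

\begin{proposition}\label{rigid}
Let $\Phi$ be a scaling transform such that $\Phi(E)$ is a sheaf and
$\gamma(\Phi(E))=N\gamma(E)$. Then
\begin{enumerate}
\item $H^1(\Phi(B))=0$, and
\item $\Psi(\str(t))\cong\str(t)^{\oplus N}$ for $t=-1,0$.
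\end{enumerate}
\end{proposition}

\begin{proof}
Fix $t\in\{-1,0\}$. Let $M$ run over the summands $A_k$, $B_j$ and $B_j(1)$ of $E$. The
bundle $E(t)$ has no cohomology in degrees at least $2$. So the same holds for
$\Phi(E)(t)$, and hence for each $\Phi(M)(t)$. As $M$ has natural cohomology,
$$h^0(\Phi(M)(t))+h^1(\Phi(M)(t))\,\ge\,|\chi(\Phi(M)(t))|\,=\,N|\chi(M(t))|
\,=\,N\big(h^0(M(t))+h^1(M(t))\big)\,.$$
The sum of these inequalities over all $M$ is an equality, by hypothesis. So each of them is
an equality. Together with $\chi(\Phi(M)(t))=N\chi(M(t))$, this gives
\begin{equation}\label{each}
h^i(\Phi(M)(t))\,=\,N\,h^i(M(t))\qquad\text{for all } i\,.
\end{equation}
Since $H^1(B)=0$, statement (1) follows.

Put $G:=\Psi(\str(t))\otimes\str(-t)$. For $1\le j\le 2n-1$, the bundle $B_j(-t)$ is one of
the summands $M$, and $H^*(B_j)=0$. By \eqref{adj} and \eqref{each},
$$H^*(G\otimes B_j)\,=\,H^*\big(\Phi(B_j(-t))(t)\big)\,=\,0\,.$$
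So Lemma \ref{lines} gives $\Psi(\str(t))\cong\str(t)\otimes C$ for a graded vector space
$C$. Using \eqref{adj} again,
$$H^*(\Phi(A_1)(t))\,\cong\,H^*(A_1(t))\otimes C\,.$$
Here $H^*(A_1(t))$ is nonzero and concentrated in degree one. Comparing with \eqref{each},
we conclude that $C$ is $\CC^N$ placed in degree zero.
\end{proof}

For a sheaf $M$ and $\ell\in V$, write
$$k_\ell(M)\,:=\,\dim\ker\big(\ell:H^1(M(-1))\longrightarrow H^1(M)\big)\,.$$

\begin{corollary}\label{bound}
Assume that a scaling transform $\Phi$ satisfies \eqref{seq} and \eqref{tab} for the bundle
$E$ in \eqref{defE}. Then, for every nonzero $\ell\in V$,
$$r\,\le\,\sum_{k=1}^m k_\ell(\Phi(A_k))\,.$$
\end{corollary}

\begin{proof}
By Lemma \ref{first}, the subsheaf in \eqref{seq} is $F^{\oplus r}$. The second equality in
\eqref{tab} says that all connecting homomorphisms of all twists of \eqref{seq} vanish. In
particular, $H^1(F)^{\oplus r}\longrightarrow H^1(\Phi(E))$ is injective.

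Let $\alpha:F^{\oplus r}\longrightarrow M:=\bigoplus_k\Phi(A_k)$ be the inclusion followed
by the projection. By Proposition \ref{rigid}(1), $\alpha$ is injective on
$H^1(F)^{\oplus r}$. Suppose that $v\in H^1(F(-1))^{\oplus r}$ is killed by $\alpha$. Then
so is $\ell'v$ for every $\ell'\in V$. Hence $\ell'v=0$ for every $\ell'$, and
\eqref{wedge} gives $v=0$. Thus $\alpha$ is also injective on $H^1(F(-1))^{\oplus r}$. As
$\alpha$ commutes with multiplication by $\ell$, we obtain
$k_\ell(M)\ge k_\ell(F^{\oplus r})=r$.
\end{proof}

\section{Obstructions to lifting the first step}\label{se3}

We will apply Corollary \ref{bound} to translates of a single Lefschetz bundle.

Fix a Lefschetz bundle $A$ as in \eqref{defA}. Choose a basis $x_0,\ldots,x_n$ of $V$, and
let
$$\mu_k\,:\,H^1(A(-1))\,\longrightarrow\,H^1(A)$$
be multiplication by $x_k$. We may assume that $\mu_0$ is injective. Take
$g=(g_{jk})\in{\rm GL}_{n+1}(\CC)$. Pulling $A$ back by a suitable automorphism of
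$\proj^n$, we get a Lefschetz bundle $A_g$, with identifications $H^1(A_g(t))=H^1(A(t))$,
on which $x_j$ acts from twist $-1$ to twist $0$ as $\sum_kg_{jk}\mu_k$. We view
${\rm GL}_{n+1}(\CC)$ as an open subset of $\CC^D$, where $D:=(n+1)^2$.

\begin{proposition}\label{poly}
Let $\Phi$ be a scaling transform with $\Psi(\str(t))\cong\str(t)^{\oplus N}$ for $t=-1,0$.
Then there are a nonzero $\ell\in V$ and a nonzero polynomial $P$ of degree $bN$ on $\CC^D$
such that
$$k_\ell(\Phi(A_g))\,\le\,\mult_gP\qquad\text{for all } g\in{\rm GL}_{n+1}(\CC)\,.$$
\end{proposition}

\begin{proof}
Take a point $x=[u_0:\cdots:u_n]$ for which $\Phi(\str_x)$ has finite support. Choose
$\ell$ so that the hyperplane $H=\{\ell=0\}$ misses this support. Applying $\Psi$ to
$\ell:\str(-1)\longrightarrow\str$, we get a map
$$\sum_jx_jR_j\,:\,\str(-1)^{\oplus N}\,\longrightarrow\,\str^{\oplus N}\,,$$
where the $R_j$ are constant $N\times N$ matrices. Its cone is $\Psi(\str_H)$. By
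\eqref{adj},
$$H^*(\str_x\otimes\Psi(\str_H))\,=\,H^*(\Phi(\str_x)\otimes\str_H)\,=\,0\,.$$
This means that the matrix $\sum_ju_jR_j$ is invertible.

By \eqref{adj}, we also have $H^1(\Phi(A_g)(t))=H^1(A(t))\otimes\CC^N$ for $t=-1,0$. Under
these identifications, multiplication by $\ell$ is
$$T(g)\,:=\,\sum_{j,k}g_{jk}\,\mu_k\otimes R_j\,.$$
This is a matrix with $bN$ columns whose entries are linear in $g$, and it makes sense for
every $g\in\CC^D$. At the point given by $g_{j0}=u_j$ and $g_{jk}=0$ for $k>0$, it equals
$\mu_0\otimes\sum_ju_jR_j$, which is injective. So some $bN\times bN$ minor $P$ of $T$ is a
nonzero polynomial of degree $bN$.

Suppose that $T(g)$ has a kernel of dimension $e$. After a constant change of basis, $e$
columns of $T$ vanish at $g$. Hence $\mult_gP\ge e$.
\end{proof}

\begin{theorem}\label{thm1}
Let $A$ be a Lefschetz bundle on $\proj^n$, $n\ge2$, and let $E=A\oplus B$. Let $\Phi$ be a
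scaling transform which commutes with automorphisms. Then there is no exact sequence
\eqref{seq} with $r>0$ satisfying \eqref{tab}.
\end{theorem}

\begin{proof}
Suppose that \eqref{seq} and \eqref{tab} hold. By Proposition \ref{rigid}(2), we can apply
Proposition \ref{poly}. Choose an invertible $g$ with $P(g)\ne0$. Then
$k_\ell(\Phi(A_g))=0$.

Now $A_g=h^*A$ for an automorphism $h$, so $\Phi(A_g)\cong h^*\Phi(A)$. Therefore
$k_{\ell'}(\Phi(A))=0$ for the linear form $\ell'$ with $h^*\ell'=\ell$. Corollary
\ref{bound} gives $r=0$.
\end{proof}

\begin{corollary}\label{cor1}
For the bundle $E$ of Theorem \ref{thm1}, no transform whose kernel is
${\rm GL}(V)$-equivariant and supported set-theoretically on the diagonal satisfies
\eqref{seq} and \eqref{tab} with $r>0$. In particular, none of the transforms $\Phi_1^W$,
$\Phi_2^W$ of \cite{ES1} does, and no composition of them does.
\end{corollary}

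\begin{proof}
Such a transform commutes with automorphisms. If it satisfies \eqref{tab}, it is a scaling
transform by Lemma \ref{diag}, and Theorem \ref{thm1} applies. Both conditions on the kernel
are preserved by composition, and they hold for $\Phi_1^W$ and $\Phi_2^W$ by
\cite[Theorem 1.1]{ES1}.
\end{proof}

We now drop the equivariance. The kernel may then be chosen with a particular $g$ in mind.
But a hypersurface of degree $bN$ cannot have multiplicity comparable to $N$ at very many
well spread points. The precise statement is the Schwartz--Zippel lemma with
multiplicities of Dvir, Kopparty, Saraf and Sudan \cite{DKSS}. We recall a short geometric
proof.

\begin{lemma}\label{grid}
Let $\Sigma=\Sigma_1\times\cdots\times\Sigma_D\subset\CC^D$, where each $\Sigma_i$ has
$\sigma$ elements. For any nonzero polynomial $P$ on $\CC^D$,
$$\sum_{g\in\Sigma}\mult_gP\,\le\,\sigma^{D-1}\deg P\,.$$
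\end{lemma}

\begin{proof}
The reduced scheme $\Sigma\subset\proj^D$ is cut out by $D$ forms of degree $\sigma$. Blow
it up, and let $\mathcal H$ and $\mathcal E_g$ be the hyperplane class and the exceptional
divisors. The class $\sigma\mathcal H-\sum_g\mathcal E_g$ is globally generated. So its
$(D-1)$-th power has nonnegative degree on the strict transform of the hypersurface
$\{P=0\}$. This degree is $\sigma^{D-1}\deg P-\sum_g\mult_gP$.
\end{proof}

\begin{theorem}\label{thm2}
Let $n\ge2$ and $\delta>0$. There is a vector bundle $E$ on $\proj^n$, with first step
$c_1\gamma(F)$, which has the following property. If a scaling transform satisfies
\eqref{seq} and \eqref{tab}, then
$$r\,<\,\delta\,Nc_1\,.$$
\end{theorem}

\begin{proof}
Choose an integer $\sigma>b/(\delta\,c(A))$. Choose $\Sigma\subset\CC^D$ as in Lemma
\ref{grid}, so close to the identity matrix that it lies in ${\rm GL}_{n+1}(\CC)$. Define
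$$E\,:=\,B\oplus\bigoplus_{g\in\Sigma}A_g\,.$$
By Lemma \ref{first}, we have $c_1=\sigma^Dc(A)$.

Let $\Phi$ be a scaling transform satisfying \eqref{seq} and \eqref{tab}. By Proposition
\ref{rigid}(2), there are $\ell$ and $P$ as in Proposition \ref{poly}. Corollary
\ref{bound} and Lemma \ref{grid} now give
$$r\,\le\,\sum_{g\in\Sigma}k_\ell(\Phi(A_g))\,\le\,\sum_{g\in\Sigma}\mult_gP\,\le\,
bN\sigma^{D-1}\,=\,\frac{b}{\sigma\,c(A)}\,Nc_1\,<\,\delta\,Nc_1\,.$$
This proves the theorem.
\end{proof}

\begin{corollary}\label{cor2}
For every $n\ge2$ there is a vector bundle on $\proj^n$ for which no transform with kernel
supported set-theoretically on the diagonal satisfies \eqref{seq} and \eqref{tab} with
$r=Nc_1$.
\end{corollary}

\begin{proof}
Combine Lemma \ref{diag} with Theorem \ref{thm2} for $\delta=1$.
\end{proof}

\section{Remarks and Examples}\label{se4}

\begin{remark}\label{trivial}
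Some hypothesis on $\Phi$ is needed in both theorems. Given $E$, clear the denominators in
\eqref{bs} to get a direct sum $G$ of the bundles $F_{z^i}$ whose table is a multiple of
$\gamma(E)$. The kernel $\str_x\boxtimes G$ sends every vector bundle of rank $\rho$ to
$G^{\oplus\rho}$. It satisfies \eqref{seq} and \eqref{tab}, but it says nothing about $E$.
The hypothesis $n\ge2$ is also needed, since every bundle on $\proj^1$ is a direct sum of
line bundles.
\end{remark}

\begin{remark}\label{opposite}
One could begin the decomposition \eqref{bs} with the smallest root sequence. The conjecture
then fails for a simpler reason. Let $z$ be obtained from $(-1,\ldots,-n)$ by raising the
first entry and lowering the last entry by one, and take $E=\str\oplus F_z$. By the
criterion in the proof of Lemma \ref{first} and Serre duality, the smallest root sequence of
$E$ is the termwise minimum $(-1,\ldots,-n+1,-n-1)$. This is the root sequence of
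$Q=\Omega(1)^*$.

Let $\Phi$ be a scaling transform such that $\Phi(E)$ is a sheaf with table $N\gamma(E)$.
The count of Euler characteristics in Proposition \ref{rigid} shows that a twist of either
summand which has no cohomology still has none after the transform. So $\Phi(\str)$ is a
trivial bundle and $H^0(\Phi(F_z))=0$. As $Q$ is globally generated, an embedding of $Q$ in
$\Phi(E)$ would land in $\Phi(\str)$. This is impossible, because $Q$ has positive slope.
\end{remark}

\begin{remark}\label{open}
Theorem \ref{thm2} bounds $r$, but it does not show that $r=0$. We do not know whether a
kernel supported on the diagonal, not equivariant and depending on $E$, can always achieve
some small $r>0$. No countable list of scaling transforms can do so. Indeed, by Corollary
\ref{bound} and Propositions \ref{rigid} and \ref{poly}, each of them succeeds for
$A_g\oplus B$ only when $g$ lies on a hypersurface.

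Our argument also uses that the subsheaf in \eqref{seq} is the homogeneous bundle, as the
conjecture requires. It gives no obstruction to lifting \eqref{bs} by other supernatural
bundles.
\end{remark}

We end with explicit Lefschetz bundles.

\begin{example}\label{ex1}
Let $A$ be the kernel of the map $\str^{\oplus(n+2)}\longrightarrow\str(1)^{\oplus2}$ with
matrix
$$\begin{pmatrix}x_0&x_1&\cdots&x_n&0\\ 0&x_0&\cdots&x_{n-1}&x_n\end{pmatrix}.$$
The matrix has rank two at every point, and $A$ is the dual of a Schwarzenberger bundle. The
columns are linearly independent over $\CC$, so $H^0(A)=0$ and $h^1(A)=n$.

The module $\bigoplus_tH^1(A(t))$ has two generators $e,e'$ in degree $-1$. Its relations
are $x_ie+x_{i-1}e'=0$ for $0\le i\le n+1$, where $x_{-1}=x_{n+1}=0$. Hence, for
$0\le i,j\le n$,
$$x_ix_je\,=\,-x_{i-1}x_je'\,=\,x_{i-1}x_{j+1}e\,.$$
Repeating this until an index leaves the range $0,\ldots,n$, we get $x_ix_je=0$. Then also
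$x_ix_je'=-x_ix_{j+1}e=0$. So $H^1(A(1))=0$.

A combination of the columns has the form
$(\sum_i\lambda_ix_i,\ \sum_i\lambda_{i+1}x_i)$. Suppose that it equals
$(\beta x_1,\beta'x_1)$. The coefficient of $x_0$ in the second entry gives
$\beta=\lambda_1=0$, and the coefficient of $x_2$ in the first entry gives
$\beta'=\lambda_2=0$. So multiplication by $x_1$ is injective on $H^1(A(-1))$, and $A$ is a
Lefschetz bundle with $c(A)=2/(n+1)$.

For $n=2$, the counterexample $A\oplus B$ has rank $20$. The bundle $A$ is supernatural with
root sequence $f$, so by \cite{ES1} a suitable $\Phi_2^W$ does turn $A$ into a direct sum of
copies of $F$. Theorem \ref{thm1} shows that this cannot be done while scaling the table of
$B$.
\end{example}

\begin{example}\label{ex2}
Let $n\ge3$. Add a general column of linear forms to the matrix in Example \ref{ex1}, and let
$A'$ be the kernel. Then $H^0(A')=0=H^1(A'(1))$. The space $H^1(A')$ is the quotient of
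$H^1(A)=\CC^n$ by a general line, and this line misses the plane $x_1H^1(A(-1))$. So $A'$ is
a Lefschetz bundle, and \eqref{decA} reads
$$\gamma(A')\,=\,\frac{2(n-1)}{n(n+1)}\,\gamma(F)+\frac2n\,\gamma(\Omega(1))\,.$$
Since $h^1(\Omega)=1$ and $2/n$ is not an integer, $A'$ is not a direct sum of supernatural
bundles. The constructions in Theorems \ref{thm1} and \ref{thm2} apply to $A'$ as well.
\end{example}

\end{document}
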